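\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbf}{\mathbb F}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rhou}{\rho_{\mathrm{uni}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Energy minimizers on Stiefel manifolds and rotation groups]{Global energy minimizers for an aggregation-diffusion model on Stiefel manifolds and rotation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

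\begin{abstract}
We study a free energy, made of an entropy and a quadratic attraction, on the real, complex and quaternionic Stiefel manifolds and on the rotation groups. For linear diffusion we determine the ground states in every dimension and at every interaction strength. On Stiefel manifolds, which include the unitary groups, we find all equilibria and show that there is a single, continuous phase transition. On $SO(n)$, $n\geq3$, there is a single, discontinuous transition, and for $n\ge5$ there is a metastable phase that has no counterpart on $SO(3)$. For slow diffusion with exponent $1<m<2$, on $k$-frames in dimension $n\ge k+3$ with $k\ge2$, we show that all ground states are radially symmetric at all interaction strengths if and only if $m<3/2$. The main tool is a Schur-concavity property of Haar integrals, which we derive using Dunkl operators.
\end{abstract}

\maketitle

\section{Introduction}
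\label{sect:intro}

This paper concerns the ground states, that is, the global minimizers, of the free energy
\begin{equation}\label{eqn:energy}
E[\rho]=S_m[\rho]+\frac{\kappa}{4}\iint_{M\times M}\|x-y\|^2\rho(x)\rho(y)\dd\sigma(x)\dd\sigma(y)
\end{equation}
among probability densities $\rho$ on a manifold of matrices $M$. Here $\kappa>0$ is the interaction strength, $\|\cdot\|$ is the Frobenius norm, $\sigma$ is the invariant probability measure on $M$, and the entropy is
\[
S_1[\rho]=\int_M\rho\log\rho\dd\sigma,\qquad S_m[\rho]=\frac1{m-1}\int_M\rho^m\dd\sigma\quad(m>1).
\]
The manifold is either a rotation group $SO(n)$ with $n\geq3$, or a Stiefel manifold
\[
V_{n,k}=\{x\in\bbf^{n\times k}:\ x^*x=I\},\qquad 1\le k\le n,\qquad \bbf\in\{\bbr,\mathbb C,\mathbb H\}.
\]
We write $\beta=\dim_\bbr\bbf$, and for $SO(n)$ we set $\bbf=\bbr$ and $k=n$. The Stiefel manifolds with $k=1$ are spheres, and those with $k=n$ are the groups $O(n)$, $U(n)$ and $Sp(n)$.

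The gradient flow of \eqref{eqn:energy} is an aggregation-diffusion equation for a population of frames that try to align with each other. Alignment models of this kind describe synchronization on unitary groups \cite{Lohe} and on Stiefel manifolds \cite{HKK,MTG}, and the coordination of body attitudes in a flock \cite{DDF,DDFM}. The same variational problem is the mean-field approximation of lattice models with values in a group, where the mean field is usually assumed to be a multiple of a group element \cite{DZ}. In all these settings one wants to know when order appears, whether it appears continuously, and what the ordered state is.

On the sphere, \eqref{eqn:energy} with $m=1$ is the Onsager energy with dipolar potential. It has one continuous phase transition \cite{FS,FL}. Fetecau, Park and Vaidya \cite{FPV}, whose work is the starting point of this paper, found the ground states on the sphere for $1<m\le2$, and on $\mathbb S^2$ for $m>2$. The stability of the equilibria is studied in \cite{FP}, and the transition for the transformer potential in \cite{MR}. The group $SO(3)$ was treated for $m=1$ in \cite{DDFM,Fr}, where the transition was shown to be discontinuous. That analysis uses quaternions to turn the problem into the Maier--Saupe model in $\bbr^4$, for which the symmetry of equilibria is known \cite{WH}; see also \cite{Ball,FS,GWZ,LZZ}. This reduction is special to low dimension. To our knowledge, the ground states on general rotation groups, unitary groups and Stiefel manifolds have not been determined, even for $m=1$.

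The difficulty is one of symmetry. An equilibrium is determined by its centre of mass. On the sphere this is a vector, so every equilibrium is radially symmetric and only the length of the vector has to be found. For frames it is a matrix, and its $k$ singular values solve a coupled transcendental system. A non-uniform equilibrium is \emph{radial}, meaning a function of $\|x-x_0\|$ for some $x_0\in M$, only if all the singular values agree. No Riesz rearrangement inequality is available to force this. In fact we will see that it can fail for ground states.

We obtain three results. First, on every Stiefel manifold with $m=1$, the uniform distribution is the only equilibrium for $\kappa\le\beta n$. For $\kappa>\beta n$ there are exactly $k$ further equilibria up to symmetry. Only the radial one is stable, and it is the ground state (Proposition \ref{prop:equil-V} and Theorem \ref{thm:V}). Second, on $SO(n)$ with $m=1$, there is one critical value $\kappa_c<n$ at which the ground state jumps from the uniform distribution to a radial state, unique up to symmetry (Theorem \ref{thm:SO}). Third, slow diffusion can change the symmetry of the ordered phase. On $V_{n,k}$ with $2\le k\le n-3$, all ground states are radial if $1<m<3/2$. If $3/2<m<2$, only one vector of the frame becomes ordered at the transition (Theorem \ref{thm:slow}). The exponent $3/2$ plays no role on the sphere. Two questions are left open: we do not list the equilibria on $SO(n)$ whose centre of mass has negative determinant (they are never ground states), and for $1<m<3/2$ we prove uniqueness of the radial profile only outside a countable set of $\kappa$.

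All three results rest on an inequality: the Laplace transform of $\sigma$ is Schur-concave in the squared singular values of its argument (on $SO(n)$, for non-negative determinant). This is an analogue, for the dependent entries of a Haar matrix, of the inequalities of Eaton \cite{Eaton} and Baernstein and Culverhouse \cite{BC} for independent variables. We start from the differential equations of James and Muirhead \cite{James,Mu} and write them as a first-order system by means of Dunkl operators \cite{Dunkl}, in the spirit of \cite{Matsuo,Opdam}. Our observation is that along rays this system has non-negative couplings, and that so does the system for the differences we need to control. To count the radial equilibria on $SO(n)$ we also use the known relation between integrals over classical groups and Painlev\'e equations \cite{AvM,BR,TW}.

{\em Summary.} Section \ref{sect:cp} reduces the problem to finite dimensions, and Section \ref{sect:schur} proves the main inequality. Linear diffusion is treated in Section \ref{sect:V} for Stiefel manifolds and in Section \ref{sect:SO} for rotation groups. Section \ref{sect:slow} deals with slow diffusion. The longer proofs of three lemmas are in the Appendix.

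\section{Critical points of the energy}
\label{sect:cp}

Let $\langle x,y\rangle=\re\tr(x^*y)$, and let $c_\rho=\int x\rho\dd\sigma$ be the centre of mass. Since $\|x\|^2=k$ on $M$,
\[
E[\rho]=S_m[\rho]-\frac\kappa2\|c_\rho\|^2+\frac{\kappa k}2 .
\]
Set $f(u)=e^u$ if $m=1$, and $f(u)=\left(\frac{m-1}mu\right)_+^{1/(m-1)}$ if $m>1$. For $J\in\bbf^{n\times k}$ let
\[
\rho_J(x)=f(\lambda+\langle J,x\rangle),
\]
where $\lambda=\lambda(J)$ is fixed by the unit mass condition and is continuous in $J$. By strict convexity, $\rho_J$ is the unique maximizer in
\[
\Psi(J)=\max_\rho\big(\langle J,c_\rho\rangle-S_m[\rho]\big).
\]
Hence $\Psi$ is convex and $C^1$, with $\nabla\Psi(J)=c_{\rho_J}$. We call $\rho$ an \emph{equilibrium} if it solves the Euler--Lagrange equation $\rho=\rho_{\kappa c_\rho}$. An equilibrium is \emph{stable} if it is a local minimizer of $E$ in $L^1$, and \emph{unstable} otherwise. The uniform distribution $\rhou=\rho_0\equiv1$ is always an equilibrium.

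\begin{lemma}\label{lem:reduce}
The map $J\mapsto\rho_J$ takes the critical points, the local minimizers and the global minimizers of
\[
\calE(J)=\frac{\|J\|^2}{2\kappa}-\Psi(J)
\]
bijectively onto the equilibria, the stable equilibria and the ground states, respectively. In particular, ground states exist.
\end{lemma}

\begin{proof}
A matrix $J$ is critical exactly when $J=\kappa c_{\rho_J}$. For all $\rho$ and $J$,
\[
E[\rho]-\frac{\kappa k}2+\frac{\|J-\kappa c_\rho\|^2}{2\kappa}=S_m[\rho]-\langle J,c_\rho\rangle+\frac{\|J\|^2}{2\kappa}\ \ge\ \calE(J),
\]
with equality if and only if $\rho=\rho_J$. So $E[\rho]-\kappa k/2\ge\calE(\kappa c_\rho)$ and $E[\rho_J]-\kappa k/2\le\calE(J)$, with equality exactly at equilibria and at critical points. The claims follow because $\rho\mapsto c_\rho$ and $J\mapsto\rho_J$ are continuous, and $\Psi$ grows at most linearly.
\end{proof}

The energy is invariant under $x\mapsto UxU'$, where $U$ and $U'$ are unitary over $\bbf$, and have determinant one if $M=SO(n)$. The words ``up to symmetry'' refer to this group. By the singular value decomposition we may take $J=\diag(d)$, the $n\times k$ matrix with real diagonal $d=(d_1,\dots,d_k)$. On $V_{n,k}$ we may assume $d_1\ge\dots\ge d_k\ge0$. On $SO(n)$ we may assume $d_1\ge\dots\ge d_{n-1}\ge|d_n|$, and then $d_n$ has the sign of $\det J$. We write $e_{ij}$ for the matrix units and $I_r=e_{11}+\dots+e_{rr}$.

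The central object is
\[
Z(J)=\int_Me^{\langle J,x\rangle}\dd\sigma(x).
\]
For $m=1$ we have $\Psi=\log Z$. We write $Z(d)=Z(\diag(d))$ and $Z_i=\partial Z/\partial d_i$.

\begin{lemma}\label{lem:hess}
Let $J=\diag(d)$, with the $d_i^2$ distinct and non-zero, and let $q\in\bbf$. The Hessian $\nabla^2Z(J)$ acts
\begin{enumerate}
\item[(a)] on $qe_{ij}\pm\bar qe_{ji}$, $i<j\le k$, as multiplication by $(Z_i\mp Z_j)/(d_i\mp d_j)$;
\item[(b)] on $qe_{li}$ with $l>k$, and on $qe_{ii}$ with $\bar q=-q$, as multiplication by $Z_i/d_i$.
\end{enumerate}
Consequently, with $\mu=\beta(n-k+1)-1$, for each $i$,
\begin{equation}\label{eqn:muirhead}
\partial_iZ_i+\mu\frac{Z_i}{d_i}+\frac\beta2\sum_{j\ne i}\left(\frac{Z_i-Z_j}{d_i-d_j}+\frac{Z_i+Z_j}{d_i+d_j}\right)=Z.
\end{equation}
\end{lemma}

\begin{proof}
The tangent vectors to the orbit of $J$ are $\Omega J+J\Omega'$, with $\Omega,\Omega'$ skew-Hermitian. The choice $\Omega=qe_{ij}-\bar qe_{ji}$, $\Omega'=\mp\Omega$ gives $(d_j\mp d_i)(qe_{ij}\pm\bar qe_{ji})$. The choices $\Omega=qe_{li}-\bar qe_{il}$ and $\Omega=qe_{ii}$, with $\Omega'=0$, give $d_i$ times the matrices in (b). Together these span the orthogonal complement of the real diagonal matrices, so $\nabla Z(J)=\diag(Z_1,\dots,Z_k)$. Invariance also gives
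\[
\nabla^2Z(J)[\Omega J+J\Omega']=\Omega\,\nabla Z(J)+\nabla Z(J)\,\Omega',
\]
which proves (a) and (b). Finally, the $i$-th column of $x\in M$ is a unit vector, so the Laplacian of $Z$ in the $i$-th column of $J$ equals $Z$. By (a) and (b), this is \eqref{eqn:muirhead}.
\end{proof}

The same argument, and continuity, show that $\nabla\Psi$ is real diagonal at every $\diag(d)$. Thus $\diag(d)$ is a critical point of $\calE$ if and only if
\begin{equation}\label{eqn:equil}
d_i=\kappa\,\partial_i\Psi(d),\qquad i=1,\dots,k.
\end{equation}

\section{Comparison of singular values}
\label{sect:schur}

Let $s_i$ be the reflection of $\bbr^k$ that changes the sign of $d_i$. Let $s_{ij}$ exchange $d_i$ and $d_j$, and let $s'_{ij}$ replace $(d_i,d_j)$ by $(-d_j,-d_i)$. We let reflections act on functions by composition. The function $Z(d)$ is invariant under all $s_{ij}$ and $s_{ij}'$. On $V_{n,k}$ it is also invariant under the $s_i$, while on $SO(n)$ we have $\mu=0$. The Dunkl operators are
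\[
T_i=\partial_i+\frac\mu2\,\frac{1-s_i}{d_i}+\frac\beta2\sum_{j\ne i}\left(\frac{1-s_{ij}}{d_i-d_j}+\frac{1-s'_{ij}}{d_i+d_j}\right).
\]
They preserve entire functions, and they transform under reflections as the $\partial_i$ do. The only other fact we need is Dunkl's theorem that they commute \cite{Dunkl}.

We have $T_iZ=Z_i$, and \eqref{eqn:muirhead} says that $T_i^2Z=Z$. For $A\subset\{1,\dots,k\}$ define
\[
N_A=\Big(\prod_{i\in A}T_i\Big)Z .
\]
Then $T_lN_A=N_{A\triangle l}$, where $A\triangle l$ is obtained from $A$ by adding or removing $l$. Under the reflections that preserve $Z$, the family $N_A$ transforms like the monomials $d^A=\prod_{i\in A}d_i$. With $\calD=\sum_ld_l\partial_l$,
\[
\sum_ld_lT_l=\calD+\frac\mu2\sum_i(1-s_i)+\frac\beta2\sum_{i<j}(2-s_{ij}-s'_{ij}).
\]
Now $(2-s_{ij}-s'_{ij})N_A$ equals $2N_A$ if exactly one of $i,j$ is in $A$, and vanishes otherwise. Therefore
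\begin{equation}\label{eqn:system}
(\calD+\omega_{|A|})N_A=\sum_{l=1}^kd_lN_{A\triangle l},\qquad\text{where }\ \omega_p=p\big(\mu+\beta(k-p)\big)\ge0 .
\end{equation}

\begin{proposition}[Schur-concavity]\label{prop:schur}
Let $M=V_{n,k}$ or $M=SO(n)$. The Taylor coefficients of $Z(d)$ at $0$ are non-negative. For $i\neq j$,
\begin{equation}\label{eqn:schur}
d_iZ_j-d_jZ_i=(d_i^2-d_j^2)\,G_{ij}(d),
\end{equation}
where $G_{ij}$ is entire, its Taylor coefficients are non-negative, and its coefficient of $d_id_j$ is positive.
\end{proposition}

\begin{proof}
We first check that $N_A(0)\ge0$ for all $A$. Clearly $N_\emptyset(0)=1$. On $V_{n,k}$, the function $N_A$ is odd in $d_i$ for $i\in A$, so $N_A(0)=0$ if $A\ne\emptyset$. On $SO(n)$, \eqref{eqn:system} gives $N_A(0)=0$ for $0<|A|<n$. Applied $n$ times, it also shows that the coefficient of $d_1\cdots d_n$ in $Z$ is a positive multiple of $N_{\{1,\dots,n\}}(0)$. This coefficient is
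\begin{equation}\label{eqn:det}
\int_{SO(n)}x_{11}\cdots x_{nn}\dd\sigma=\frac1{n!},
\end{equation}
because the $n!$ signed terms of $\det x=1$ have the same integral.

The operator $\calD$ multiplies each monomial by its degree. By induction on the degree, \eqref{eqn:system} shows that every $N_A$ has non-negative coefficients, and that its coefficient of $d^A$ is positive.

Fix $i\ne j$. For sets $A$ that contain neither $i$ nor $j$, let $\Delta_A=d_iN_{A\cup j}-d_jN_{A\cup i}$. This function is odd under $s_{ij}$ and $s'_{ij}$, so $\Delta_A=(d_i^2-d_j^2)G^A$ with $G^A$ entire. Apply \eqref{eqn:system} to $A\cup j$ and $A\cup i$. The two terms $d_id_jN_A$ cancel, and we get
\[
(\calD-1+\omega_{|A|+1})\Delta_A=\sum_{l\ne i,j}d_l\Delta_{A\triangle l}+(d_i^2-d_j^2)N_{A\cup\{i,j\}} .
\]
Dividing by $d_i^2-d_j^2$,
\begin{equation}\label{eqn:G}
(\calD+1+\omega_{|A|+1})G^A=\sum_{l\ne i,j}d_lG^{A\triangle l}+N_{A\cup\{i,j\}} .
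\end{equation}
A second induction on the degree shows that all $G^A$ have non-negative coefficients. We take $G_{ij}=G^\emptyset$. Its coefficient of $d_id_j$ is positive, since that of $N_{\{i,j\}}$ is.
\end{proof}

The next lemma draws the consequences for linear diffusion.

\begin{lemma}\label{lem:rank}
Let $m=1$, and let $\diag(d)$, with $d_1\ge\dots\ge d_k\ge0$, be a non-zero critical point of $\calE$. Then $\diag(d)=\alpha I_r$ for some $\alpha>0$ and $1\le r\le k$. If $r<k$, it is not a local minimizer.
\end{lemma}

\begin{proof}
By \eqref{eqn:equil}, the left side of \eqref{eqn:schur} vanishes. Since $G_{ij}(d)>0$ when $d_id_j>0$, the non-zero $d_i$ are equal. Suppose that $r<k$. Differentiate \eqref{eqn:schur}, with $(i,j)=(1,k)$, in $d_k$ at $\alpha I_r$. This gives $\alpha\,\partial_kZ_k-Z_1=\alpha^2\partial_kG_{1k}>0$. At this point $Z_k=0$ and $Z_1=\alpha Z/\kappa$. Hence $\partial_k^2\log Z>1/\kappa$, that is, $\partial_k^2\calE<0$.
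\end{proof}

Note also that $\nabla^2\log Z(0)$ is $1/(\beta n)$ times the identity. So for $m=1$ the uniform distribution is stable when $\kappa<\kappa_1$ and unstable when $\kappa>\kappa_1$, where $\kappa_1=\beta n$.

\section{Case $m=1$ on Stiefel manifolds}
\label{sect:V}

\subsection{Equilibria and critical $\kappa$}
The first $r$ columns of $x\in V_{n,k}$ are uniformly distributed on $V_{n,r}$. Hence the function
\[
H_r(\alpha)=\frac1{r\alpha}\,\frac{\mathrm d}{\mathrm d\alpha}\log Z(\alpha I_r)
\]
does not depend on $k\ge r$. At $\alpha I_r$, the equations \eqref{eqn:equil} with $i>r$ hold because $Z$ is even in $d_i$. The others reduce to $H_r(\alpha)=\kappa^{-1}$.

\begin{lemma}\label{lem:H}
For $1\le r\le n$ we have $H_r'<0$ on $(0,\infty)$. Moreover, $H_r(0^+)=1/(\beta n)$ and $H_r(\infty)=0$.
\end{lemma}

\begin{proof}
The limits follow from the value of $\nabla^2\log Z(0)$ and from $0<H_r\le1/\alpha$. The monotonicity comes from a maximum principle for \eqref{eqn:system}; see Appendix \ref{app:H}.
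\end{proof}

Lemmas \ref{lem:rank} and \ref{lem:H} give the full list of equilibria.

\begin{proposition}[Critical $\kappa$ and equilibria on $V_{n,k}$]\label{prop:equil-V}
Let $m=1$, $M=V_{n,k}$ and $\kappa_1=\beta n$.

\noindent i) For $\kappa\le\kappa_1$, the only equilibrium is $\rhou$.

\noindent ii) For $\kappa>\kappa_1$ there are, up to symmetry, exactly $k$ other equilibria. They are $\rho_{\alpha_rI_r}$, $r=1,\dots,k$, where $\alpha_r$ is the unique solution of $H_r(\alpha_r)=\kappa^{-1}$. Each $\alpha_r$ increases analytically from $0$ to $\infty$ as $\kappa$ increases from $\kappa_1$ to $\infty$.
\end{proposition}

\subsection{Energy minimizers}
For $\alpha>0$ and $x_0\in M$, the density
\begin{equation}\label{eqn:radial}
\rho_{\alpha x_0}(x)=\mathrm{const}\cdot\exp\left(-\frac\alpha2\|x-x_0\|^2\right)
\end{equation}
is radial. These are exactly the images of $\rho_{\alpha I_k}$ under the symmetries.

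\begin{theorem}[Global energy minimizers on $V_{n,k}$ for $m=1$]\label{thm:V}
Let $m=1$, $1\le k\le n$, and $\bbf=\bbr$, $\mathbb C$ or $\mathbb H$. The global minimizers of \eqref{eqn:energy} on $V_{n,k}$ are
\begin{enumerate}
\item the uniform distribution, when $\kappa\le\beta n$;
\item the densities \eqref{eqn:radial} with $\alpha=\alpha_k$ and arbitrary $x_0\in V_{n,k}$, when $\kappa>\beta n$.
\end{enumerate}
There is no other stable equilibrium, and the transition at $\kappa=\beta n$ is continuous.
\end{theorem}

\begin{proof}
A ground state exists and is among the equilibria of Proposition \ref{prop:equil-V}. For $\kappa>\kappa_1$, the uniform distribution is unstable, and by Lemma \ref{lem:rank} so are the equilibria with $r<k$. Finally, $\alpha_k\to0$ as $\kappa\searrow\kappa_1$.
\end{proof}

\section{Case $m=1$ on rotation groups}
\label{sect:SO}

In this section $M=SO(n)$ with $n\ge3$, so that $\kappa_1=n$.

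\subsection{Equilibria and critical $\kappa$}
For $\alpha>0$, the matrix $\alpha I$ is a critical point exactly when $F(\alpha)=\kappa^{-1}$, where
\[
F(\alpha)=\frac1{n\alpha}\,\frac{\mathrm d}{\mathrm d\alpha}\log Z(\alpha I).
\]
As before, $F(0^+)=1/n$ and $F(\infty)=0$. However, $F$ is not monotone.

\begin{lemma}\label{lem:F}
There is $\bar\alpha>0$ such that $F'>0$ on $(0,\bar\alpha)$ and $F'<0$ on $(\bar\alpha,\infty)$.
\end{lemma}

\begin{proof}
The proof expresses $F$ through orthogonal polynomials on the circle; see Appendix \ref{app:F}.
\end{proof}

Following the notation of \cite{FPV}, we set $\kappa_3=1/F(\bar\alpha)<\kappa_1$. For $\kappa\ge\kappa_3$, let $\alpha_+\geq\bar\alpha$ be the largest solution of $F(\alpha)=\kappa^{-1}$. There is a second solution $\alpha_-\in(0,\bar\alpha)$ exactly when $\kappa_3<\kappa<\kappa_1$.

\begin{proposition}[Critical $\kappa$ and equilibria on $SO(n)$]\label{prop:equil-SO}
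Up to symmetry, the non-uniform equilibria with $\det c_\rho\ge0$ are the following:

\noindent i) $\rho_{\alpha_+I}$ for $\kappa\ge\kappa_3$, which is stable when $\kappa>\kappa_3$;

\noindent ii) $\rho_{\alpha_-I}$ for $\kappa_3<\kappa<\kappa_1$, which is unstable;

\noindent iii) $\rho_{\alpha_rI_r}$ for $\kappa>\kappa_1$ and $1\le r\le n-2$, with $\alpha_r$ as in Proposition \ref{prop:equil-V}. These are unstable.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rank} we need only consider $J=\alpha I_r$. Any $n-1$ columns of $x\in SO(n)$ are uniformly distributed on $V_{n,n-1}$. So for $r\le n-2$ the equations \eqref{eqn:equil} are those of Section \ref{sect:V}, and iii) follows. The value $r=n-1$ is impossible, since $Z_n(\alpha I_{n-1})>0$ by \eqref{eqn:det} and Proposition \ref{prop:schur}.

It remains to find the Hessian of $\calE$ at a critical point $\alpha I$. It commutes with conjugation by $SO(n)$. It vanishes on the skew-symmetric matrices, which form the tangent space of the orbit. On $I$ its eigenvalue is $-\alpha F'(\alpha)$. The traceless symmetric matrices are spanned by the conjugates of $e_{12}+e_{21}$. By Lemma \ref{lem:hess} and \eqref{eqn:schur}, the eigenvalue on them is
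\begin{equation}\label{eqn:traceless}
\lim_{d\to(\alpha,\dots,\alpha)}\frac1Z\left(\frac{Z_2}{d_2}-\frac{Z_1-Z_2}{d_1-d_2}\right)=\frac{2G_{12}}{Z}(\alpha,\dots,\alpha)>0 .
\end{equation}
Hence $\alpha I$ is a local minimizer if $F'(\alpha)<0$, and is not one if $F'(\alpha)>0$.
\end{proof}

\subsection{Energy minimizers}

\begin{theorem}[Global energy minimizers on $SO(n)$ for $m=1$]\label{thm:SO}
Let $m=1$ and $n\ge3$. There is a critical value $\kappa_c$, with $\kappa_3<\kappa_c<n$, such that the global minimizers of \eqref{eqn:energy} on $SO(n)$ are
\begin{enumerate}
\item the uniform distribution, when $\kappa<\kappa_c$;
\item the densities \eqref{eqn:radial} with $\alpha=\alpha_+$ and arbitrary $x_0\in SO(n)$, when $\kappa>\kappa_c$;
\item all the densities in (1) and (2), when $\kappa=\kappa_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $d_1\ge\dots\ge d_{n-1}\ge-d_n>0$. Changing the sign of $d_n$ strictly increases $Z$, by Proposition \ref{prop:schur} and \eqref{eqn:det}. So ground states have $\det c_\rho\ge0$. By Proposition \ref{prop:equil-SO}, the only candidates are $J=0$, where $\calE=0$, and $J=\alpha_+I$.

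Let $e(\kappa)=\calE(\alpha_+I)$ for $\kappa\ge\kappa_3$. Since $\alpha_+I$ is a critical point, $e'(\kappa)=-n\alpha_+^2/(2\kappa^2)<0$. Also,
\[
e(\kappa)=n\int_0^{\alpha_+}\alpha\big(\kappa^{-1}-F(\alpha)\big)\dd\alpha .
\]
By Lemma \ref{lem:F}, this is positive at $\kappa_3$ and negative at $\kappa_1$. We take $\kappa_c$ to be the unique zero of $e$.
\end{proof}

On $SO(3)$ the uniform distribution and the states \eqref{eqn:radial} are the only stable equilibria \cite{DDFM,Fr}. In higher dimension this remains true for large $\kappa$, but not for all $\kappa$.

\begin{proposition}[A metastable phase]\label{prop:meta}
If $n\ge5$, then for all $\kappa>n$ close enough to $n$ there is a stable equilibrium with $\det c_\rho<0$. For any $n\ge3$, no such equilibrium exists when $\kappa>n^3/(4n-4)$.
\end{proposition}

\begin{proof}
Let $R=\diag(1,\dots,1,-1)$, and define $F^-$ in the same way as $F$, with $Z(\alpha R)$ in place of $Z(\alpha I)$. Then $\alpha R$ is a critical point when $F^-(\alpha)=\kappa^{-1}$. We have $F^-(0^+)=1/n$, and $(F^-)'<0$ for small $\alpha>0$ by \eqref{eqn:Fprime} below. The Hessian computation in Proposition \ref{prop:equil-SO} applies to the function $J\mapsto\calE(RJ)$. So it suffices to show that $G_{12}(\alpha,\dots,\alpha,-\alpha)>0$ for small $\alpha$. In each monomial of $Z$ all exponents have the same parity. For $n\ge5$, the terms of degree at most four are therefore even in each variable. Hence $G_{12}=Cd_1d_2+O(|d|^3)$ with $C>0$, which proves the first claim.

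Now let $\rho$ be stable, with $c_\rho=\diag(c)$ and $c_1\ge\dots\ge c_{n-1}\ge-c_n>0$. Since $\nabla^2\calE\ge0$, each entry of $x$ has variance at most $1/\kappa$ under $\rho$. Summing over the last column gives $1-c_n^2\le n/\kappa$. For $x\in SO(n)$ the matrix $Rx$ has the eigenvalue $-1$, so $n|c_n|\le\langle R,c_\rho\rangle\le n-2$. The two inequalities give $\kappa\le n^3/(4n-4)$.
\end{proof}

\section{Case $1<m<2$: the critical exponent $3/2$}
\label{sect:slow}

In this section $M=V_{n,k}$. The function $f$ is now a truncated power, and positivity of Taylor coefficients is no longer enough. We need a stronger form of Proposition \ref{prop:schur}.

\subsection{Comparison for convex functions}
Let $k<n$ and $J=\diag(d)$ with all $d_i\ge0$. The range of $\langle J,x\rangle$ is $[-L,L]$, where $L=\sum_id_i$. For continuous $g$ define
\[
\tau_i[g]=\frac1\beta\int_M|x_{ni}|^2\,g(\langle J,x\rangle)\dd\sigma .
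\]
For $g\in C^1$ we have
\begin{equation}\label{eqn:stein}
\int_M\re x_{ii}\ g(\langle J,x\rangle)\dd\sigma=d_i\,\tau_i[g'].
\end{equation}
Indeed, for $g(s)=e^{ts}$ this is Lemma \ref{lem:hess}(b). Expanding in $t$ gives it for polynomials, which are dense in $C^1[-L,L]$.

\begin{lemma}\label{lem:convex}
Let $k\le n-2$ and $i\ne j$. There is a finite positive measure $\pi$, depending on $d$, $i$ and $j$, with support $[-L,L]$, such that
\[
\tau_j[g]-\tau_i[g]=(d_i^2-d_j^2)\int g''\dd\pi\qquad\text{for all }g\in C^2.
\]
In particular, if $d_i\ge d_j$, then $\tau_j[g]\ge\tau_i[g]$ for every continuous convex $g$.
\end{lemma}

\begin{proof}
We interpret \eqref{eqn:system} and \eqref{eqn:G} as equations for Markov processes; see Appendix \ref{app:convex}.
\end{proof}

\subsection{Energy minimizers}

\begin{theorem}[Global energy minimizers for $1<m<2$]\label{thm:slow}
Let $M=V_{n,k}$ with $2\le k\le n-3$, let $1<m<2$, and set $\kappa_1=m\beta n$. For $\kappa\le\kappa_1$ the uniform distribution is the only equilibrium. For $\kappa>\kappa_1$ it is unstable, and the ground states converge to it uniformly as $\kappa\searrow\kappa_1$. Moreover:
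\begin{enumerate}
\item If $m<3/2$, then for every $\kappa>\kappa_1$ every ground state is radial, of the form
\[
\rho(x)=f(\lambda+\alpha\langle x_0,x\rangle),\qquad\alpha>0,\quad x_0\in M.
\]
For all but countably many $\kappa$, the numbers $\alpha$ and $\lambda$ are unique. There is $\kappa_2\in(\kappa_1,\infty)$ such that the support is $M$ for $\kappa<\kappa_2$ and a strict subset of $M$ for $\kappa>\kappa_2$.
\item If $m=3/2$, then for all $\kappa>\kappa_1$ close enough to $\kappa_1$ there are ground states whose centre of mass has any given rank $1,\dots,k$.
\item If $m>3/2$, then for all $\kappa>\kappa_1$ close enough to $\kappa_1$ the centre of mass of every ground state has rank one. No ground state is then radial. For large $\kappa$ the rank is $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $1<m<2$ the function $f$ is convex and $C^1$, and $f'=f^{2-m}/m$. Let $t_i(d)=\tau_i[f'(\lambda+\cdot)]$ with $\lambda=\lambda(\diag(d))$. This is continuous in $d$, and $\partial_i\Psi=d_it_i$ by \eqref{eqn:stein}. So $\calE$ is a $C^1$ function of $(d_1^2,\dots,d_k^2)\in[0,\infty)^k$, and
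\begin{equation}\label{eqn:dE}
2\,\frac{\partial\calE}{\partial(d_i^2)}=\frac1\kappa-t_i(d).
\end{equation}
Since $t_i(0)=1/\kappa_1$, the uniform distribution is unstable for $\kappa>\kappa_1$.
\smallskip

{\em The transition at $\kappa_1$.} Let $\rho=\rho_{\diag(d)}$ be an equilibrium with $d_1=\max_id_i>0$, so that $t_1=1/\kappa$. Regard $x$ as the first $k$ columns of a uniformly distributed element of $V_{n,n}$. This defines $\tau_j$ for all $j\le n$, and $\tau_{k+1}=\dots=\tau_n$. Lemma \ref{lem:convex} on $V_{n,k+1}$, with $d_{k+1}=0$, shows that $\tau_1[g]\le\tau_j[g]$ for all $j$ and all convex $g$. Sum over $j$, use that the last row is a unit vector, and take $g=f(\lambda+\cdot)$. With $w=n|x_{n1}|^2$ we obtain
\[
\int w\rho\dd\sigma\le\int\rho\dd\sigma=1 .
\]
Since $w$ is a probability density and $\rho$ is not constant, Jensen's inequality gives
\[
\frac{\kappa_1}\kappa=m\beta n\,t_1=\int w\rho^{2-m}\dd\sigma<\left(\int w\rho\dd\sigma\right)^{2-m}\le1 .
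\]
So non-uniform equilibria exist only for $\kappa>\kappa_1$. The minimizers of $\calE$ satisfy $\|J\|\le\kappa\sqrt k$, and their limits as $\kappa\searrow\kappa_1$ are minimizers at $\kappa_1$. Hence they tend to $0$.
\smallskip

{\em Case $m<3/2$.} Let $\kappa>\kappa_1$ and let $\diag(d)$ be a minimizer with $d_1=\max_id_i$. By \eqref{eqn:dE}, $t_j\le1/\kappa=t_1$ for all $j$. The function $f'(u)$ is a multiple of $u_+^{(2-m)/(m-1)}$, and the exponent exceeds $1$. Also $\lambda>-L$. So $f'(\lambda+\cdot)$ is the sum of a convex function and a smooth convex function that is not affine on $[-L,L]$. If $d_j<d_1$, Lemma \ref{lem:convex} gives $t_j>t_1$, a contradiction. Thus $\diag(d)=\alpha I_k$.

The function $\kappa\mapsto\min_\rho\big(S_m[\rho]-\frac\kappa2\|c_\rho\|^2\big)$ is concave, and for every ground state $-\frac12\|c_\rho\|^2$ is a supergradient. So $\|c_\rho\|$ is non-decreasing in $\kappa$, and it is unique outside a countable set of $\kappa$. Therefore $\alpha=\kappa\|c_\rho\|/\sqrt k$ is unique outside this set, and it increases strictly from $0$ to $\infty$. The unit mass condition reads
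\[
f(\alpha)\int_M\big(\lambda/\alpha+\langle x_0,x\rangle\big)_+^{1/(m-1)}\dd\sigma=1,
\]
so $\lambda/\alpha$ decreases from $\infty$ to $-k$ as $\alpha$ increases. The support is $M$ exactly when $\lambda/\alpha\ge k$. This defines $\kappa_2$.
\smallskip

{\em Case $m\ge3/2$.} Since $\lambda(0)>0$, there is $\varepsilon>0$ such that $\lambda>L$ whenever $\|J\|\le\varepsilon$. For $\kappa$ close to $\kappa_1$, all minimizers lie in this ball. If $m=3/2$, then $f'$ is linear on $(0,\infty)$, so all $t_i$ are equal in the ball. By \eqref{eqn:dE}, $\calE$ depends there only on $\|J\|$, which proves (2).

If $m>3/2$, then $f'''<0$ on $(0,\infty)$. So in the ball $t_i>t_j$ whenever $d_i>d_j$. Suppose that a minimizer has $d_1\ge d_2>0$. Increasing $d_1^2$ and decreasing $d_2^2$ by the same amount strictly lowers $\calE$, which is impossible. So the rank is one. Finally, comparison with a fixed density concentrated near a point shows that $\|c_\rho\|^2\to k$ for ground states as $\kappa\to\infty$. The singular values of $c_\rho$ are at most $1$, so they all tend to $1$.
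\end{proof}

\begin{remark}
In case (3), a ground state near $\kappa_1$ depends, up to symmetry, only on the first column of $x$. It is one of the fully supported ground states on the sphere found in \cite{FPV}. The other vectors of the frame become ordered only at larger $\kappa$. For linear diffusion, Lemma \ref{lem:rank} shows that such partially ordered states are always unstable.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:H}}
\label{app:H}

We may take $k=r$. Write $D=\alpha\,\mathrm d/\mathrm d\alpha$. For $0\le p\le k$ and any $A$ with $|A|=p$, let
\[
v_p(\alpha)=\frac{k!}{(k-p)!}\,\alpha^{-p}N_A(\alpha,\dots,\alpha),
\]
and let $v_{k+1}=0$. These are even entire functions, and \eqref{eqn:system} becomes
\begin{equation}\label{eqn:chain}
(D+\gamma_p)v_p=\alpha^2v_{p+1}+g_pv_{p-1},\qquad g_p=p(k-p+1),\quad\gamma_p=\beta p(n-p+1).
\end{equation}
Together with $v_0(0)=1$, these equations determine the coefficients of the even series $v_p$ recursively, for every real $n\ge k$. The coefficients are positive, and they are continuous and non-increasing in $n$. So the $v_p$ are defined and positive for real $n\geq k$, and they converge locally uniformly, with all derivatives, as $n\searrow k$.

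For $1\le p\le k$ let $y_p=v_p/v_{p-1}$ and $z_p=D\log y_p$. Set $y_0=1/\beta$ and $y_{k+1}=z_0=z_{k+1}=0$. Since $y_1=kH_k$, we must show that $z_1<0$. From \eqref{eqn:chain}, $y_p(0)=g_p/\gamma_p$ and
\begin{align}
z_p&=\alpha^2(y_{p+1}-y_p)+\frac{g_p}{y_p}-\frac{g_{p-1}}{y_{p-1}}-\gamma_p+\gamma_{p-1},\label{eqn:z}\\
Dz_p&=2\alpha^2(y_{p+1}-y_p)+\alpha^2(y_{p+1}z_{p+1}-y_pz_p)-\frac{g_p}{y_p}z_p+\frac{g_{p-1}}{y_{p-1}}z_{p-1}.\label{eqn:Dz}
\end{align}

{\em Case $n>k$.} We claim that $y_0>y_1>\dots>y_k>0$ for all $\alpha$. This holds at $\alpha=0$. Consider the first $\alpha$ at which it fails. If $y_1=y_0$ there, then $z_1\ge0$, whereas \eqref{eqn:z} gives $z_1\le\beta(k-n)<0$. So $y_1<1/\beta$, and $y_p=y_{p+1}$ for some $1\le p<k$. Then $z_p\le z_{p+1}$. But $y_{p-1}\ge y_p=y_{p+1}\ge y_{p+2}$, so \eqref{eqn:z} gives
\[
z_p-z_{p+1}\ge\frac{2g_p-g_{p-1}-g_{p+1}}{y_p}-(2\gamma_p-\gamma_{p-1}-\gamma_{p+1})=\frac2{y_p}-2\beta>0 .
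\]
This contradiction proves the claim.

Next write $z_p=\zeta_p\alpha^2+O(\alpha^4)$. By \eqref{eqn:Dz},
\[
(2+\gamma_p)\zeta_p=2\big(y_{p+1}(0)-y_p(0)\big)+\gamma_{p-1}\zeta_{p-1}.
\]
So $\zeta_1,\dots,\zeta_k<0$, and $z_1,\dots,z_k<0$ for small $\alpha>0$. At a first zero of one of them we would have $Dz_p\ge0$, whereas \eqref{eqn:Dz} gives $Dz_p<0$. Hence they stay negative.
\smallskip

{\em Case $n=k$.} Letting $n\searrow k$, we get $y_p\ge y_{p+1}$ and $z_p\le0$. Suppose that one of $z_1,\dots,z_k$ vanishes at some $\alpha>0$, and let $p$ be the largest such index. Then $Dz_p=0$, and every term on the right of \eqref{eqn:Dz} is non-positive. If $p=k$, the first term is negative. If $p<k$, the term $\alpha^2y_{p+1}z_{p+1}$ is negative. This contradiction completes the proof. \qed

\section{Proof of Lemma \ref{lem:F}}
\label{app:F}

Let $P_j$ be the monic orthogonal polynomials on the unit circle $z=e^{i\theta}$ for the weight $e^{2\alpha\cos\theta}$, $\alpha>0$. Put $a_j=(-1)^jP_j(0)$. Then $a_0=1$ and $|a_j|<1$ for $j\geq1$. We use the following known relations, the discrete Painlev\'e II and Ablowitz--Ladik equations (see \cite{PS,TW} and \cite[Chapter 3]{VA}). For $j\ge1$,
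\begin{equation}\label{eqn:dP}
ja_j=\alpha(1-a_j^2)(a_{j-1}+a_{j+1}),\qquad a_j'=(1-a_j^2)(a_{j-1}-a_{j+1}).
\end{equation}
By Heine's formula, $a_j$ is the mean of $\det U$ over $U(j)$ with the weight $\exp(\alpha\tr U+\alpha\overline{\tr U})$. Each Haar integral of $\det U\,(\tr U)^p(\overline{\tr U})^q$ is the multiplicity of a representation, and hence non-negative. The first non-zero one has $p=0$, $q=j$, and equals $1$. So $0<a_j<1$, and $a_j=\alpha^j/j!+O(\alpha^{j+1})$.

Let $\ell=n-1\geq2$ and $a=a_\ell$.
\smallskip

{\em Step 1: a formula for $F$.} Let $Z^\pm(\alpha)$ be the mean of $e^{\alpha\tr x}$ over the orthogonal matrices with determinant $\pm1$. Thus $Z^+=Z(\alpha I)$ and $Z^-=Z(\alpha R)$. We claim that
\begin{equation}\label{eqn:logZ}
(\log Z^\pm)'=B\pm a,\qquad B=\sum_{j=1}^\ell a_{j-1}a_j .
\end{equation}
Formulas of this kind appear in \cite{AvM,BR}; we include a derivation.

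Let $\calP$ be the space of real polynomials of degree less than $\ell$, with the weighted inner product. The map $\calR q(z)=z^{\ell-1}q(1/z)$ is an orthogonal involution of $\calP$. Let $\Gamma^\pm(\alpha)$ be the Gram determinant of a fixed basis of its $\pm1$ eigenspace. After multiplication by $z^{-(\ell-1)/2}$, these eigenspaces are spanned by cosines and by sines, respectively. Weyl's integration formula and Andr\'eief's identity then give, up to constant factors,
\[
Z^\pm=\Gamma^\pm\quad(n\text{ even}),\qquad Z^\pm=e^{\pm\alpha}\,\Gamma^\mp\quad(n\text{ odd}).
\]
Let $C$ be multiplication by $z$, followed by orthogonal projection onto $\calP$. Differentiating the weight multiplies it by $z+\bar z$, so $(\log\Gamma^\pm)'=\tr C\pm\tr(\calR C)$. Now $Cz^j=z^{j+1}$ for $j<\ell-1$, and $Cz^{\ell-1}=z^\ell-P_\ell$. Hence $-\tr C$ is the coefficient of $z^{\ell-1}$ in $P_\ell$, and Szeg\H o's recursion gives $\tr C=B$. In the same basis, $\tr(\calR C)=a$ if $\ell$ is odd, and $\tr(\calR C)=1-a$ if $\ell$ is even. This proves \eqref{eqn:logZ}.

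Let $Q_j=(1-a_j^2)a_{j-1}a_{j+1}$ for $j\ge1$, and $Q_0=0$. The two equations \eqref{eqn:dP} give, respectively,
\[
a_{j-1}a_j=\alpha(a_{j-1}^2-a_j^2+Q_j-Q_{j-1}),\qquad(a_{j-1}a_j)'=a_{j-1}^2-a_j^2-Q_j+Q_{j-1}.
\]
Summing, $B=\alpha(1-a^2+Q_\ell)$ and $B'=1-a^2-Q_\ell$. With $D=\alpha\,\mathrm d/\mathrm d\alpha$, set
\[
\nu=D\log a,\qquad u=2\alpha(1-a^2),\qquad \chi=\frac{2\nu a^2}{1-a^2}.
\]
By \eqref{eqn:dP}, $u\,a_{\ell\mp1}=(\ell\pm\nu)a$. In particular $|\nu|<\ell$, while $\nu(0^+)=\ell$. Writing $F^+=F$, we have $nF^\pm=(B\pm a)/\alpha$, and so
\begin{equation}\label{eqn:Fprime}
\frac{n\alpha^2}a\,(F^\pm)'=\pm(\nu-1)-\frac au(\ell^2-\nu^2).
\end{equation}
By \eqref{eqn:dP} we also have $Da_{\ell-1}=(\ell-1)a_{\ell-1}-2\alpha(1-a_{\ell-1}^2)a$. Differentiating $u$, and then the identity $u\,a_{\ell-1}=(\ell+\nu)a$, we find
\begin{equation}\label{eqn:nu}
Du=u(1-\chi),\qquad(1-a^2)D\nu=K,\qquad\text{where }K=\ell^2-\nu^2-u^2 .
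\end{equation}

{\em Step 2: $\nu>0$.} Suppose that $\nu$ has a first zero $\alpha_0$. There $K\le0$, so $u\ge\ell$, and $Du=u>0$. Thus $u>\ell$ just after $\alpha_0$. As long as $u>\ell$, the function $\nu$ decreases, so $\nu<0$ and $Du\ge u$. Hence $u\geq\ell\alpha/\alpha_0$ for all $\alpha\ge\alpha_0$. Then $D\nu\to-\infty$, which contradicts $\nu>-\ell$.
\smallskip

{\em Step 3: $D\nu\le0$.} Suppose not, and let $(\alpha_0,\alpha_1)$ be a maximal interval on which $K>0$. Since $\nu<\nu(0^+)$, we have $\alpha_0>0$. At any zero of $K$, \eqref{eqn:nu} gives $DK=2u^2(\chi-1)$. So $\chi(\alpha_0)\ge1$. Both $\nu$ and $a$ increase strictly on the interval, and hence so does $\chi$. If $\alpha_1$ were finite, we would have $K(\alpha_1)=0$ and $DK(\alpha_1)>0$, which is impossible. So $\alpha_1=\infty$ and $\nu\ge\nu(\alpha_0)>0$ on $(\alpha_0,\infty)$. This contradicts $a<1$.
\smallskip

{\em Step 4: conclusion.} Let $\Theta=\nu-1-(a/u)(\ell^2-\nu^2)$, which has the sign of $F'$. We have $\Theta(0^+)=\ell-1>0$. At a zero of $\Theta$ we have $\nu>1$, so $D\log(a/u)=\nu-1+\chi>0$, and
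\[
D\Theta=\Big(1+\frac{2\nu a}u\Big)D\nu-(\ell^2-\nu^2)\,D\Big(\frac au\Big)<0 .
\]
Hence $\Theta$ has at most one zero. It has one, because $F(0^+)=1/n$ and $F(\infty)=0$. \qed

\section{Proof of Lemma \ref{lem:convex}}
\label{app:convex}

Fix $d$. For $\Lambda\subset\{1,\dots,k\}$, we say that a family of functions $(X_A(t))_{A\subset\Lambda}$ is \emph{positive} if
\[
X_A(t)=\int\epsilon^Ae^{ts}\dd\eta(\epsilon,s),\qquad\epsilon^A=\prod_{l\in A}\epsilon_l,
\]
for a finite positive measure $\eta$ on $\{\pm1\}^\Lambda\times[-L,L]$ whose $s$-marginal has support $[-L,L]$. Sums of positive families are positive. So is the restriction of a positive family to the subsets of a smaller $\Lambda$.

For $h\ge0$ consider the following Markov process on $\{\pm1\}^\Lambda\times[-L,L]$. Each sign $\epsilon_l$ flips at rate $h/2$. Each pair of signs flips together at rate $\beta/2$. The last coordinate follows $\dot s=\sum_{l\in\Lambda}\epsilon_ld_l-s$, which preserves $[-L,L]$. The generator of this process maps $\varphi_A=\epsilon^Ae^{ts}$ to $-(\mathcal L_h\varphi)_A$, where
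\[
(\mathcal L_hX)_A=\Big(t\partial_t+|A|\big(h+\beta(|\Lambda|-|A|)\big)\Big)X_A-t\sum_{l\in\Lambda}d_lX_{A\triangle l}.
\]

{\em Claim. If $b>0$, $h\geq0$, the $X_A$ are entire, and $(b+\mathcal L_h)X$ is positive, then $X$ is positive.}

Let $\eta$ represent $(b+\mathcal L_h)X$. Let $\eta_\theta$ be its evolution under the process after time $\theta$, and put $\bar\eta=\int_0^\infty e^{-b\theta}\eta_\theta\dd\theta$. Since $\eta_\theta\to\eta$ weakly as $\theta\to0$, the support of $\bar\eta$ contains that of $\eta$. The family represented by $\bar\eta$ solves the same equation as $X$. As $b>0$, this equation determines the Taylor coefficients recursively. So the two families agree, and the claim follows.

We now find four positive families in turn. Along the ray $td$, the operator $\calD$ becomes $t\partial_t$. The assumption $k\le n-2$ gives $\mu\ge2\beta$. All quotients below are entire, by parity.
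\smallskip

{\em (a)} Let $\Lambda=\{1,\dots,k\}$ and $X_A(t)=N_A(td)$. By \eqref{eqn:system}, $\mathcal L_\mu X=0$. Since $\mu>0$, this equation and $X_\emptyset(0)=1$ determine $X$. The process with $h=\mu$ is a Feller process on a compact space, so it has a stationary law, which must represent $X$. The $s$-marginal of this law has Laplace transform $Z(td)$. It is therefore the law of $\langle J,x\rangle$, with support $[-L,L]$. So $X$ is positive. (Compare R\"osler's positivity theorem for the Dunkl kernel \cite{Ro}.)
\smallskip

{\em (b)} Remove $j$ from $\Lambda$, and let $X^j_A(t)=(N_{A\cup j}/d_j)(td)$. We have
\[
\omega_{p+1}=\omega_1+p\big(\mu-\beta+\beta(k-1-p)\big),
\]
so \eqref{eqn:system} gives $(1+\omega_1+\mathcal L_{\mu-\beta})X^j=X$. Hence $X^j$ is positive, and likewise $X^i$.
\smallskip

{\em (c)} Remove both $i$ and $j$, and let $X^{ij}_A(t)=\big(N_{A\cup\{i,j\}}/(d_id_j)\big)(td)$. We have
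\[
\omega_{p+2}=\omega_2+p\big(\mu-2\beta+\beta(k-2-p)\big),
\]
so $(2+\omega_2+\mathcal L_{\mu-2\beta})X^{ij}=X^i+X^j$. Hence $X^{ij}$ is positive.
\smallskip

{\em (d)} With the same $\Lambda$, let $Y_A(t)=\big(G^A/(d_id_j)\big)(td)$. We have
\[
\omega_{p+1}=\omega_1+p\big(\mu+\beta(k-2-p)\big),
\]
so \eqref{eqn:G} gives $(3+\omega_1+\mathcal L_\mu)Y=X^{ij}$. Hence $Y$ is positive.
\smallskip

In particular, $Y_\emptyset(t)=\int e^{ts}\dd\pi(s)$ for a finite positive measure $\pi$ with support $[-L,L]$. For $g(s)=e^{ts}$, Lemma \ref{lem:hess}(b) and \eqref{eqn:schur} give
\[
\tau_j[g]-\tau_i[g]=\Big(\frac{Z_j}{d_j}-\frac{Z_i}{d_i}\Big)(td)=(d_i^2-d_j^2)\,t^2\,Y_\emptyset(t)=(d_i^2-d_j^2)\int g''\dd\pi .
\]
Expanding in $t$ gives the identity for polynomials, and density gives it for $g\in C^2$. A continuous convex function on $[-L,L]$ is a uniform limit of smooth convex ones, which proves the last statement. \qed

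\end{document}
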